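# Classical solutions of nonlocal-in-time diffusion with prescribed history: arbitrary open sets, monotone kernels and sharp Dini conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toniazzi proved that the space-time fractional diffusion equation with prescribed history has a unique $C^{1,2}$ solution, given by a stochastic formula. He assumed a cone condition, data that are $C^1$ in time, and a high order of spatial smoothness and boundary compatibility. We prove existence, uniqueness and the same formula on every open set and for every nonincreasing memory kernel. The history need only be measurable in time. The remaining hypotheses are two Dini conditions, both optimal in the original setting. The main estimate is $t|\partial_tu|\le C(d,\alpha)\|\phi\|_\infty$ for the homogeneous equation, with a constant independent of the kernel and of the open set.

## 1. Introduction

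### 1.1 The problem

Let $0<\alpha\le2$ and $0<T<\infty$, and let $\Omega\subset\mathbb R^d$ be a nonempty open set. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the supremum norm. Put $L=-(-\Delta)^{\alpha/2}$ and $\delta^2_yf(x)=f(x+y)-2f(x)+f(x-y)$. For $\alpha<2$ we have $Lf=c_{d,\alpha}\int\delta_y^2f\,|y|^{-d-\alpha}dy$.

A *kernel* is a Borel function $\nu\ge0$ on $(0,\infty)$ with $\int(1\wedge r)\nu(r)\,dr<\infty$ and $\int\nu=\infty$. Set
$$Du(t)=\int_0^\infty(u(t)-u(t-r))\nu(r)\,dr,\qquad w(t)=\int_t^\infty\nu,\qquad \Phi(\lambda)=\int_0^\infty(1-e^{-\lambda r})\nu(r)\,dr .$$
The Marchaud derivative of order $\beta\in(0,1)$ has kernel $\nu_\beta(r)=r^{-1-\beta}/|\Gamma(-\beta)|$ and $\Phi(\lambda)=\lambda^\beta$. For bounded Borel data $\phi,g$ we study
$$Du=Lu+g\ \text{ in }(0,T)\times\Omega,\qquad u=\phi\ \text{ in }(-\infty,0]\times\Omega,\qquad u=0\ \text{ off }\Omega. \tag{1}$$

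Let $X$ be the Lévy process generated by $L$, and let $\tau=\inf\{s>0:X_s\notin\Omega\}$. Put $P_sf(x)=\mathbb E^x[f(X_s);s<\tau]$ for $x\in\Omega$. Let $S$ be an independent subordinator with Laplace exponent $\Phi$, and let $E_t=\inf\{s:S_s>t\}$. The candidate solution equals $\phi$ for $t\le0$, and for $t>0$ it is
$$u(t,x)=\mathbb E^x\big[\phi(t-S_{E_t},X_{E_t});E_t<\tau\big]+\mathbb E^x\int_0^{E_t\wedge\tau}g(t-S_s,X_s)\,ds. \tag{2}$$
The history acts through
$$h(t,x)=\int_0^\infty\phi(-r,x)\nu(t+r)\,dr,\qquad F=g+h\qquad(t>0).$$

### 1.2 Previous results

Let $\mathcal D_k$ be the domain of the $k$-th power of the Dirichlet realization of $-L$ in $L^2(\Omega)$. The main theorem of Toniazzi [20], which extends Chen–Meerschaert–Nane [7], assumes the following.

* $\nu=\nu_\beta$, and $\Omega$ is bounded and satisfies the exterior cone condition.
* $\phi$, $g$ and their time derivatives are bounded, continuous, and zero on $\partial\Omega$.
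* For some $k>-1+(3d+4)/(2\alpha)$, one has $\phi(0)\in\mathcal D_k$. Moreover $g$ and $f_\phi:=h-w\phi(0)$ are $C^1$ in time and, with their time derivatives, bounded in $\mathcal D_k$ on $[0,T]$.

It concludes that (2) is the unique bounded continuous solution that is $C^{1,2}$ and satisfies $|\partial_tu|\le Ct^{-\gamma}$ for some $\gamma<1$.

The strongest related results that I know are these.

* Du–Toniazzi–Zhou [12] treat histories and general, even time-dependent, kernels, for $\alpha=2$ under the cone condition. They show that (2) is a weak solution. Du–Yang–Zhou [13] treat compactly supported kernels by a Galerkin method.
* Chen [5] and Chen–Kim–Kumagai–Wang [6] treat constant histories, general subordinators and general semigroups. Their strong solutions require data in the domain of the generator, and are not shown to be $C^1$ in time.
* For $\nu_\beta$ and constant histories there are Hölder theories [10, 15] and theories of strong and weak solutions on bounded domains [16, 4].
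* Prüss [18, Theorem 3.1] obtains a $1/t$ bound for the derivative of the resolvent of an abstract parabolic Volterra equation with a 2-regular kernel. Here this requires $|\lambda^2\Phi''(\lambda)|\le C|\Phi(\lambda)|$ for $\operatorname{Re}\lambda>0$. The condition already fails for the finite-memory kernel $\nu_\beta1_{(0,1)}$, for which $|\xi^2\Phi''(i\xi)|\asymp|\xi|$ at infinity.
* Kubica–Ryszewska–Zacher [17] prove Hölder continuity for second order operators with rough coefficients and kernels satisfying scaling-type conditions.

Several of these works cover other spatial operators. The present paper concerns (1).

### 1.3 Results

A point $z\in\partial\Omega$ is *regular* if $\mathbb P^z(\tau=0)=1$. An exterior cone is sufficient for this. Our boundary condition is
$$u(t,x)\to0\quad\text{as }x\to z,\quad\text{for every }t\in(0,T)\text{ and every regular }z. \tag{B}$$

A *classical solution* is a bounded function that satisfies (1) pointwise, satisfies (B), and has $u,\partial_tu,\nabla u,\nabla^2u$ continuous in $(0,T)\times\Omega$.

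A *weak solution* is a bounded continuous function on $(0,T)\times\Omega$ that satisfies (B) and
$$\int_0^tw(t-z)\langle u(z),\psi\rangle\,dz=\int_0^t\big(\langle u(z),L\psi\rangle+\langle F(z),\psi\rangle\big)dz \tag{W}$$
for all $0<t<T$ and $\psi\in C_c^\infty(\Omega)$.

We use two conditions on the data. In the first, $\sigma\ge0$.

**(X$_\sigma$)** For every compact $K\subset\Omega$ there are $r_0>0$ and a nondecreasing $\omega$ such that
$$|\delta_y^2F(t,x)|\le(1+w(t))\,\omega(|y|)\quad(0<t<T,\ x\in K,\ |y|\le r_0),\qquad\int_0^{r_0}\frac{\omega(r)}{r^{1+\sigma}}\,dr<\infty .$$

Such a bound holds if the spatial second differences of $\phi$ and $g$ are at most $\omega(|y|)$ on $K$. Nothing is required near $\partial\Omega$.

**(T)** For every compact interval $I\subset(0,T)$, either $g$ is Lipschitz in $t\in I$ uniformly in $x$, or
$$\int_0^1\frac{\omega_I(r)}{r^2\Phi(1/r)}\,dr<\infty .$$
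Here $\omega_I(r)$ is the supremum of $\|g(t+\rho)-2g(t)+g(t-\rho)\|$ over $0<\rho\le r$ and $t\pm\rho\in I$.

In Theorems 1 and 2, $\Omega$ is any open set, $\phi$ and $g$ are bounded and Borel, and $u$ is given by (2).

**Theorem 1.** *Let $\nu$ be any kernel.*

*(a) The function $u$ is the unique weak solution, and every classical solution equals $u$. It is continuous at $(t,z)$ if $0<t<T$ and $z$ is regular. It is continuous at $(0,z)$, $z\in\overline\Omega$, whenever $\phi$ is.*

*(b) Assume (X$_0$) and that $g$ is continuous in $t$. Then $Lu$ exists pointwise and is continuous, and $\partial_t\int_0^tw(t-z)u(z,x)\,dz=Lu+F$ at every point of $(0,T)\times\Omega$.*

*(c) Under (X$_{2-\alpha}$), $\nabla u$ and $\nabla^2u$ exist and are continuous in $(0,T)\times\Omega$.*

**Theorem 2 (main theorem).** *Let $\nu$ be any nonincreasing kernel.*

*(a) If $g=0$, then $\partial_tu$ exists, is continuous in $(0,T)\times\Omega$, and*
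$$|\partial_tu(t,x)|\le C(d,\alpha)\,\|\phi\|\,t^{-1}.$$

*(b) Under (T), $\partial_tu$ exists and is continuous. Under (T) and (X$_{2-\alpha}$), the function $u$ is the unique classical solution of (1).*

*(c) Suppose that $g$ extends to a bounded Borel function on $\mathbb R\times\Omega$ satisfying (T) on all compact intervals. Suppose also that, for some $c,\beta,\theta>0$, we have $\Phi(\lambda)\ge c\lambda^\beta$ for $\lambda\ge1$ and*
$$\|\phi(-r)-\phi(0)\|+\|P_r\phi(0)-\phi(0)\|\le Cr^\theta\qquad(0<r\le1). \tag{3}$$
*Then $|\partial_tu|\le Ct^{-\gamma}$ on $(0,T)\times\Omega$ for some $\gamma<1$.*

Truncated, tempered and distributed-order kernels are all covered. Parts (a) and (b) assume no continuity, convexity or scaling property of $\nu$.

Call $\omega$ a *modulus* if it is bounded, continuous and nondecreasing, $\omega(0)=0$, and $\omega(r)/r^2$ is nonincreasing.

**Theorem 3 (sharpness).**

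*(a) Let $\alpha<2$, and let $\nu,\Omega$ be arbitrary. Let $\omega$ be a modulus with $\int_0^1\omega(r)r^{\alpha-3}dr=\infty$. There is $f\in C_b(\mathbb R^d)$ with $\|\delta_y^2f\|\le\omega(|y|)$ such that (1) has no classical solution for $(\phi,g)=(f,0)$, and none for $(\phi,g)=(0,f)$.*

*(b) Let $\Omega$ be bounded, and let $\nu$ be nonincreasing with $\int_1^Nd\xi/\Phi(\xi)\le CN/\Phi(N)$ for $N\ge1$, as is the case for $\nu_\beta$. Let $\omega$ be a modulus with $\int_0^1\omega(r)r^{-2}\Phi(1/r)^{-1}dr=\infty$. There is a bounded $g$, smooth in $x$ and with $\omega_I\le\omega$ for all $I$, such that (1) with $\phi=0$ has no classical solution.*

*(c) Let $\Omega$ be bounded. There are a kernel with $\nu_\beta\le\nu\le C\nu_\beta$ and a bounded continuous history, smooth in $x$, such that (1) with $g=0$ has no classical solution. So monotonicity cannot be dropped from Theorem 2.*

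*(d) If $z\in\partial\Omega$ is not regular, $\phi=0$ and $g=1$, then $u(t,x)\not\to0$ as $x\to z$, for every $t\in(0,T)$.*

For example, let $\nu=\nu_\beta$ and $\alpha<2$. The spatial modulus $r^{2-\alpha}|\log r|^{-p}$ and the temporal modulus $r^{1-\beta}|\log r|^{-q}$ guarantee a classical solution exactly when $p>1$ and $q>1$. Sharpness is meant for classes of data defined by moduli. I do not claim it outside the ranges stated in Theorem 3.

**Corollary 4.** *The main theorem of [20] is a special case of Theorems 1 and 2. It remains true for $k>-1+(d+4)/(2\alpha)$.*

**Method and credit.** Turning the history into a forcing term is taken from [20]. Working with the product of two commuting semigroups goes back to Da Prato–Grisvard [11]. The main new step is Proposition 10. It combines a frequency-localized estimate with a commutator identity for multiplication by $t$, and needs a symbol estimate for only one derivative of $\Phi$.

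## 2. Preliminaries

Let $\bar P_s$ and $p_s$ be the free semigroup and density of $X$. We use the following standard facts.

**(S1)** The density $p_s$ is even, and $|\nabla^jp_s(y)|\le C_js(s^{1/\alpha}+|y|)^{-d-\alpha-j}$. For $\alpha<2$ and $j=0$ the reverse inequality also holds, with another constant [3, 8].

**(S2)** $P_s$ is a strongly continuous self-adjoint contraction semigroup on $L^2(\Omega)$. It has the symmetric transition density
$$p_s^\Omega(x,y)=p_s(x-y)-\mathbb E^y[p_{s-\tau}(x-X_\tau);\tau<s].$$
If $\Omega$ is bounded, then $P_s$ is compact, it decays exponentially, and $\sup_x\mathbb E^x\tau<\infty$ [3, 9].

**(S3)** If $z$ is regular, then $\mathbb P^x(\tau>s)\to0$ as $x\to z$, for each $s>0$. The set $\mathcal N$ of irregular boundary points is polar, that is, a.s. never visited at positive times [2, Chapters II and VI].

**(S4)** $S$ is strictly increasing, and $S_s$ has a density $q_s$ [19, Theorem 27.7]. It a.s. jumps over each given level $t>0$ [1, Chapter III, Proposition 2 and Theorem 4].

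We also use Marchaud's inequality. Iterating $2(f(t+r)-f(t))=f(t+2r)-f(t)-\delta_r^2f(t+r)$ gives
$$|f(t+r)-f(t)|\le2^{1-n}\|f\|+\sum_{i=0}^{n-1}2^{-i-1}\,|\delta^2_{2^ir}f(t+2^ir)|. \tag{4}$$
Hence a bounded family whose second differences tend to zero locally uniformly is locally equicontinuous.

**Lemma 5.** *(a) For bounded Borel $f$ on $\mathbb R^d$, compact $K\subset\Omega$ and $j\ge0$,*
$$\sup_{s>0}\,\sup_K|\nabla^j(\bar P_sf-P_sf)|\le C_{K,j}\|f\|.$$
*In particular $P_sf$ is smooth in $\Omega$, and it is continuous at every point outside $\mathcal N$.*

*(b) The map $s\mapsto P_s$ is $C^2$ on $(0,\infty)$ in the operator norm on bounded Borel functions, and $\|P_s'\|\le M/s$, $\|P_s''\|\le M/s^2$ with $M=M(d,\alpha)$.*

*Proof.* (a) Fix $r_0>0$. For all $\sigma>0$ and $|z|\ge r_0$,
$$|\nabla^jp_\sigma(z)|\le C_{r_0,j}\int_{|y|<r_0/2}p_\sigma(z+y)\,dy. \tag{5}$$
For $\alpha<2$ this follows from (S1). For $\alpha=2$, the left side is at most $C(1+|z|/\sigma)^jp_\sigma(z)$. On the other hand, $p_\sigma(z+y)\ge e^{r_0|z|/(32\sigma)}p_\sigma(z)$ for $y$ in the ball of radius $r_0/8$ about $-r_0z/(4|z|)$. This proves (5).

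We may assume $0\le f\le1$. By (S2), on $\Omega$ the function $H=\bar P_sf-P_sf$ is a positive mixture of functions $p_\sigma(\cdot-z)$ with $z\notin\Omega$. Also $0\le H\le1$. Choose $r_0$ with $2r_0<\operatorname{dist}(K,\Omega^c)$. Then (5) justifies differentiation under the integral and gives
$$|\nabla^jH(x)|\le C\int_{|y|<r_0/2}H(x+y)\,dy\le C\qquad(x\in K).$$
Continuity at regular points follows from (S3).

(b) Results of this type are known [14]. We give a proof to show that $M$ does not depend on $\Omega$. For $\sigma\in[s,2s]$,
$$p^\Omega_\sigma(x,y)=\big\langle P_{\sigma-s/2}\,p^\Omega_{s/4}(x,\cdot),\,p^\Omega_{s/4}(y,\cdot)\big\rangle .$$
Let $f(\theta)=s^{d/\alpha}p^\Omega_{\theta s}(x,y)$ on $[1,2]$. The spectral theorem gives $|f^{(n)}|\le C_n$. By (S1), $|f|\le C\eta$, where $\eta=(1+s^{-1/\alpha}|x-y|)^{-d-\alpha}$. The interpolation inequality $\|f^{(j)}\|\le C_n(\|f\|^{1-j/n}\|f^{(n)}\|^{j/n}+\|f\|)$ yields
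$$|\partial_s^jp_s^\Omega(x,y)|\le C_n\,s^{-j-d/\alpha}\,\eta^{1-j/n}.$$
Choose $n$ with $(d+\alpha)(1-3/n)>d$ and integrate in $y$, for $j\le3$. ∎

For $G$ on $\mathbb R\times\Omega$ define
$$RG(t,x)=\int_0^\infty\!\!\int_{\mathbb R}q_s(t-z)\,P_sG(z,x)\,dz\,ds,$$
where $P_s$ acts in $x$. Call $G$ *admissible* if it is Borel, vanishes for $t\le0$, and satisfies $|G|\le C(1+w(t))$ on each bounded interval of positive times.

By (S4) and the compensation formula, for Borel $f\ge0$,
$$\mathbb Ef(E_t,t-S_{E_t})=\int_0^\infty\!\!\int_0^tq_s(t-z)\int_0^\infty f(s,-r)\nu(z+r)\,dr\,dz\,ds. \tag{6}$$
Extend $g$ by zero outside $(0,T)$, and $h$ by zero for $t\le0$. Then $F$ is admissible, and (6) gives
$$u=RF\quad\text{for }t>0 .$$

Markov's inequality, applied to $e^{-S_s/t}$ and to $1-e^{-S_s/t}$, gives
$$\mathbb EE_t\le e/\Phi(1/t),\qquad\mathbb P(E_t\le s)\le2s\,\Phi(1/t). \tag{7}$$
For every nonincreasing $f\ge0$, (6), (7) and the layer-cake formula therefore give
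$$\int_0^\infty\!\!\int_0^tq_s(t-z)(1+w(z))f(s)\,dz\,ds=\mathbb E\int_0^{E_t}f+\mathbb Ef(E_t)\le C_t\int_0^1f, \tag{8}$$
where $C_t$ is locally bounded in $t>0$.

**Restart property.** Suppose that $G$ and $R|G|$ are bounded on $(-\infty,b]\times\Omega$, and let $a<b$. Then, on $(0,b-a)$, the function $RG(a+\cdot)$ is given by (2) with history $RG(a+\cdot)$ and forcing $G(a+\cdot)$. To see this, split $RG(a+t)=\mathbb E\int_0^\infty P_sG(a+t-S_s)\,ds$ at $s=E_t$ and apply the strong Markov property of $S$.

**Lemma 6.** *Let $H(s,z,x)$ be Borel, continuous in $x$ at $x_0$, and bounded by $C(1+w(z))$ for $0<z<T$. Then*
$$(t,x)\mapsto\int_0^\infty\!\!\int_0^tq_s(t-z)H(s,z,x)\,dz\,ds$$
*is continuous at $(t,x_0)$ for $0<t<T$. In particular, for admissible $G$, the function $RG$ is continuous at every point of $(0,\infty)\times(\mathbb R^d\setminus\mathcal N)$.*

*Proof.* Put $n_t(s,z)=q_s(t-z)$ on $(0,\infty)\times(0,T)$. By (7), $q_s(r)1_{r<T}$ is integrable in $(s,r)$. So $t\mapsto n_t$ is continuous in $L^1$, by continuity of translations. By (6), $\iint n_t\,w(z)\,dz\,ds=1$ for every $t\in(0,T)$. Scheffé's lemma, applied along a.e. convergent subsequences, shows that $t\mapsto n_t$ is continuous in $L^1((1+w(z))\,dz\,ds)$. Dominated convergence handles the variable $x$. ∎

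By translation in time, $RG$ is continuous on $\mathbb R\times\Omega$ whenever $G$ is Borel, is bounded on bounded time intervals, and vanishes for all sufficiently negative times.

## 3. Proof of Theorem 1(a)

**Continuity.** Clearly $|u|\le\|\phi\|+\|g\|\,\mathbb EE_T$ for $t<T$. Lemma 6 gives the continuity assertions for $t>0$, and hence (B).

As $t\downarrow0$, we have $E_t\to0$, $S_{E_t}\to0$ and $X_{E_t}-X_0\to0$ a.s., and $\mathbb EE_t\to0$. If $x\to z\in\Omega$, then also $1_{E_t<\tau}\to1$. If $z\in\partial\Omega$, then $\phi(0,z)=0$ and the indicator can be bounded by $1$. In both cases dominated convergence gives continuity at $(0,z)$.

**The identity (W).** Let $v=RF$, and let hats denote Laplace transforms in $t$ at $\lambda>0$. Then
$$\hat v=\int_0^\infty e^{-s\Phi(\lambda)}P_s\hat F\,ds. \tag{9}$$
For $\psi\in C_c^\infty(\Omega)$, Dynkin's formula gives $P_s\psi-\psi=\int_0^sP_rL\psi\,dr$. By symmetry of $P_s$ and integration by parts,
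$$\langle\hat v,L\psi\rangle=\Phi(\lambda)\langle\hat v,\psi\rangle-\langle\hat F,\psi\rangle .$$
Divide by $\lambda$ and use $\hat w=\Phi(\lambda)/\lambda$. The two sides of (W) thus have the same Laplace transform. Both are continuous in $t$, so they agree.

**Uniqueness.** Let $v$ now be the difference of two weak solutions, extended by zero for $t\le0$. Put
$$V(t,x)=\int_0^t(t-z)v(z,x)\,dz,\qquad W(x)=T\int_0^T|v(z,x)|\,dz .$$
Then $|V|\le W$. The function $W$ is bounded and vanishes off $\Omega$. By (B) and dominated convergence, it is continuous at every point outside $\mathcal N$. The same is true of $V(t,\cdot)$.

Let $V_\varepsilon$ be the mollification of $V$ in $x$ at scale $\varepsilon$. It is $C^1$ in $t$ and smooth in $x$, with bounded derivatives, on $(-\infty,T)\times\mathbb R^d$. Fubini's theorem gives $DV_\varepsilon=w*\partial_tV_\varepsilon$. So (W), integrated once in time, gives $DV_\varepsilon=LV_\varepsilon$ wherever $\operatorname{dist}(x,\Omega^c)>\varepsilon$.

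Fix $x\in\Omega$. Let $\tau_n$ be the exit time from $\{\operatorname{dist}(\cdot,\Omega^c)>1/n\}$, with $n$ large and $\varepsilon<1/n$. Apply Dynkin's formula to $(t-S_s,X_s)$ at the integrable stopping time $\tau_n\wedge E_t$:
$$V_\varepsilon(t,x)=\mathbb E^x[V_\varepsilon(t-S_{\tau_n},X_{\tau_n});\tau_n<E_t].$$
Since $\mathcal N$ is polar, letting $\varepsilon\to0$ gives
$$|V(t,x)|\le\mathbb E^x[W(X_{\tau_n});\tau_n<E_t].$$

Let $\tau'=\lim\tau_n$. On $\{\tau'=\infty\}$ the indicator tends to zero. On $\{\tau'<\infty\}$, quasi-left-continuity gives $X_{\tau_n}\to X_{\tau'}\in\Omega^c\setminus\mathcal N$ a.s., so $W(X_{\tau_n})\to0$. Hence $V=0$ and $v=0$.

**Classical versus weak solutions.** Let $U$ be bounded, equal to $\phi$ for $t\le0$, and $C^{1,2}$ in $(0,T)\times\Omega$. Put $U_+=U1_{t>0}$. Then $DU=DU_+-h$. The functions $DU_+$ and $LU$ are continuous in $(0,T)\times\Omega$, and $\langle LU,\psi\rangle=\langle U,L\psi\rangle$. By Fubini's theorem,
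$$\int_a^tDU_+=(w*U_+)(t)-(w*U_+)(a),$$
and the last term tends to zero as $a\downarrow0$. So the pointwise equation implies (W). This completes the proof of (a).

Conversely, the same identities show:
$$\text{if }F\text{ is continuous, then every }C^{1,2}\text{ weak solution is classical.} \tag{10}$$
∎

## 4. Regularity in space: proof of Theorem 1(b) and (c)

Fix a closed ball $K\subset\Omega$, and take $r_0,\omega$ from the hypothesis. Since $\nabla^2p_s$ is even and has integral zero,
$$\nabla^2\bar P_sF=\tfrac12\int\nabla^2p_s(y)\,\delta_y^2F\,dy .$$
By (S1) and Lemma 5(a), for $x\in K$ and $0<z<T$,
$$|\nabla^2P_sF(z,x)|\le(1+w(z))\,b(s),\qquad b(s)=C+C\int_{|y|<r_0}\frac{\omega(|y|)\,dy}{(s^{1/\alpha}+|y|)^{d+2}}. \tag{11}$$
The function $b$ is nonincreasing.

**(c)** By Fubini's theorem,
$$\int_0^1b\le C+C\int_0^{r_0}\omega(r)r^{\alpha-3}dr<\infty .$$
Let $u^\varepsilon$ be the part of $RF$ coming from $s>\varepsilon$. By Lemmas 5 and 6, $u^\varepsilon$, $\nabla u^\varepsilon$ and $\nabla^2u^\varepsilon$ are jointly continuous. By (8) and (11), for $\varepsilon'<\varepsilon$ and $x\in K$,
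$$|u^\varepsilon-u^{\varepsilon'}|+|\nabla^2u^\varepsilon-\nabla^2u^{\varepsilon'}|\le C_t\int_0^\varepsilon b .$$
The right side tends to zero locally uniformly in $t$. The gradients converge by interpolation. This proves (c).

**Continuity of $F$.** The function $h$ is continuous in $t>0$, because translation is continuous in $L^1$. By (4), (X$_0$) makes $F$ locally equicontinuous in $x$. So $F$ is jointly continuous under the hypotheses of (b).

**(b)** We first show that $Lu$ exists and is continuous. For $\alpha=2$ this follows from (c), so let $\alpha<2$.

Write $p_s=\chi p_s+(1-\chi)p_s$, where $\chi$ is a smooth cutoff with small support that equals $1$ near $0$. By (S1), $\sup_s\|\nabla^2((1-\chi)p_s)\|_{L^1}<\infty$. Convolution with $\chi p_s$ commutes with $\delta_y^2$. Together with Lemma 5(a) and (11), this gives
$$|\delta_y^2P_sF(z,x)|\le C(1+w(z))\min\{|y|^2b(s),\ \omega(|y|)+|y|^2\}$$
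for small $y$ and for $x$ in a smaller concentric ball. By (8),
$$|\delta_y^2u(t,x)|\le C_t\Big(|y|^\alpha\big(\omega(|y|)+|y|^2\big)+|y|^2\int_{|y|^\alpha}^1b\Big).$$
This is integrable against $|y|^{-d-\alpha}$ near $0$, because
$$\int_0^1s^{2/\alpha-1}b(s)\,ds\le C+C\int_0^{r_0}\omega(r)\frac{dr}r<\infty .$$
So the integral defining $Lu$ converges absolutely and locally uniformly. Hence $Lu$ is continuous and $\langle Lu,\psi\rangle=\langle u,L\psi\rangle$.

Now subtract (W) at two positive times. All terms are continuous in $x$, so the test function can be removed. Differentiating in $t$ gives (b). ∎

## 5. Regularity in time: proof of Theorem 2

In this section $\nu$ is nonincreasing. After a change on a countable set, $\nu(r)=m((r,\infty))$ for a positive measure $m$ on $(0,\infty)$. Through Proposition 10, all constants depend only on $d$ and $\alpha$.

The next lemma is a form of the known 1-regularity of convex kernels [18, §3].

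**Lemma 7.** *For $\operatorname{Re}\lambda>0$, with absolute constants,*
$$|\Phi(\lambda)|\asymp\Phi(|\lambda|)\asymp\int\rho\,(1\wedge\rho|\lambda|)\,m(d\rho),\qquad|\lambda\Phi'(\lambda)|\le C\Phi(|\lambda|).$$

*Proof.* We have $\Phi(\lambda)=\int\rho\,\Theta(\rho\lambda)\,m(d\rho)$, where
$$\Theta(z)=\int_0^1(1-e^{-zr})\,dr=1-\frac{1-e^{-z}}z .$$
On $\{\operatorname{Re}z\ge0\}\setminus\{0\}$ we have $\operatorname{Re}\Theta>0$. Also $\Theta(z)\sim z/2$ at $0$ and $\Theta\to1$ at infinity. Hence $|\Theta(z)|\asymp1\wedge|z|$. Moreover
$$|z\Theta'(z)|=|(1-e^{-z})/z-e^{-z}|\le C(1\wedge|z|).$$
For $x,y\ge0$ we have $\operatorname{Im}\Theta(x+iy)=\int_0^1e^{-xr}\sin(yr)\,dr\ge0$, since $e^{-xr}$ is nonincreasing. So, for fixed $\lambda$, all the values $\Theta(\rho\lambda)$ lie in one quadrant. Therefore $|\Phi(\lambda)|\ge2^{-1/2}\int\rho\,|\Theta(\rho\lambda)|\,m(d\rho)$, and the claims follow. ∎

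**Scaling.** Given $t_0>0$, put $a=\Phi(1/t_0)$. Replace $\nu(r)$, $P_s$ and $G(t)$ by
$$t_0\nu(t_0r)/a,\qquad P_{s/a},\qquad G(t_0t)/a .$$
Then $RG(t)$ becomes $RG(t_0t)$, $w(t)$ becomes $w(t_0t)/a$, and the new Laplace exponent equals $1$ at $1$. Up to a dilation of space, $P_{s/a}$ is the killed semigroup of $a^{1/\alpha}\Omega$. So we may normalize $\Phi(1)=1$, and we do so in Lemmas 8 and 9.

Put $\tilde q_s(r)=e^{-r}q_s(r)$. It has mass $e^{-s}$ and Fourier transform $e^{-s\Psi(\xi)}$, where $\Psi(\xi)=\Phi(1+i\xi)$. For bounded Borel $G$ on $\mathbb R\times\Omega$ set
$$\tilde RG=e^{-t}R(e^tG)=\int_0^\infty P_s(\tilde q_s*G)\,ds .$$
Here and below, convolutions are in time. The operator $\tilde R$ is a contraction and commutes with convolutions.

Let $1=\sum_{j\ge0}\chi_j(\xi)$ be a standard smooth even dyadic partition. Thus $\chi_0$ is supported in $|\xi|\le2$, and $\chi_j=\chi_1(2^{1-j}\cdot)$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Put $\chi_j^*=\chi_{j-1}+\chi_j+\chi_{j+1}$, with $\chi_{-1}=0$. Let $\Delta_j$ and $\Delta_j^*$ be the corresponding Fourier multipliers in $t$.

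**Lemma 8.** $\ \|\Delta_j\tilde RG\|\le C\,\Phi(2^j)^{-1}\|\Delta_jG\|$.

*Proof.* Put $\sigma=1/\Phi(2^j)$, and let $\kappa$ be the Schwartz function with Fourier transform $\mu=\chi_j^*/\Psi$. By Lemma 7, $|\mu|\le C\sigma$ and $|\mu'|\le C2^{-j}\sigma$. The support of $\mu$ has length at most $C2^j$. The Carlson–Beurling inequality $\|\kappa\|_{L^1}\le C\|\mu\|_{L^2}^{1/2}\|\mu'\|_{L^2}^{1/2}$ gives $\|\kappa\|_{L^1}\le C\sigma$.

Let $H_s=\tilde q_s*\Delta_jG$. It is the convolution of $G$ with the Schwartz function whose transform is $\chi_je^{-s\Psi}$. So $s\mapsto H_s$ is $C^1$ in the supremum norm, and
$$H_s=-\partial_s(\kappa*H_s),\qquad\|H_s\|\le e^{-s}\|\Delta_jG\| .$$
Two integrations by parts give
$$\Delta_j\tilde RG=\int_0^\sigma P_sH_s\,ds+P_\sigma(\kappa*H_\sigma)+P'_\sigma(\kappa*\kappa*H_\sigma)+\int_\sigma^\infty P_s''(\kappa*\kappa*H_s)\,ds .$$
By Lemma 5(b), each term has norm at most $C\sigma\|\Delta_jG\|$. ∎

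**Lemma 9.** *Let $G$ be bounded and Borel, and let it vanish for all sufficiently negative times. Suppose that one of the following holds:*

*(i) $G$ is $B$-Lipschitz in $t$;*

*(ii) $\sum_j2^j\Phi(2^j)^{-1}\|\Delta_jG\|\le B$.*

*Then $\partial_t\tilde RG$ exists, is continuous on $\mathbb R\times\Omega$, and is bounded by $CB$.*

*Proof.* In case (i), take a bounded Borel version of $\partial_tG$. By Fubini's theorem, $\tilde RG$ is a primitive of $\tilde R\,\partial_tG$. The latter is continuous by Lemma 6.

In case (ii), $\tilde RG$ is bounded and continuous, so it equals $\sum_j\Delta_j\tilde RG$ pointwise. Each term has a jointly continuous time derivative. By Bernstein's inequality and Lemma 8, this derivative is bounded by $C2^j\Phi(2^j)^{-1}\|\Delta_jG\|$. So the differentiated series converges uniformly. ∎

**Proposition 10.** *Let $t_0>0$ and $a=\Phi(1/t_0)$. Let $G$ be admissible and locally Lipschitz in $t>0$, with*
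$$|G|\le w+a,\qquad|\partial_tG|\le\nu+a/t_0 .$$
*Then $\partial_tRG$ exists and is continuous on $(0,\infty)\times\Omega$, and $\|\partial_tRG(t_0)\|\le C(d,\alpha)/t_0$.*

*Proof.* By scaling, assume $t_0=a=1$. Put $v=RG$. By (6), (7) and the concavity of $\Phi$, we have $|v|\le1+\mathbb EE_t\le C(1+t)$. For $t>0$ define
$$v_n=e^{-t}t^nv,\qquad G_n=e^{-t}t^nG,\qquad k_n=e^{-t}t^n\nu,$$
and extend these by zero for $t\le0$. Then $\|v_n\|\le C$ for $0\le n\le3$.

*Step 1: a commutator identity.* For admissible $H$ of polynomial growth,
$$t\,RH=R\big(tH+(r\nu)*RH\big). \tag{12}$$
Indeed, let $\mathcal G_\mu=\int_0^\infty e^{-\mu s}P_s\,ds$. As in (9), $\widehat{RH}=\mathcal G_{\Phi(\lambda)}\hat H$. Differentiate in $\lambda$, using $\partial_\mu\mathcal G_\mu=-\mathcal G_\mu^2$ and $\Phi'=\widehat{r\nu}$. This gives (12) for a.e. $t$, and Lemma 6 gives it for all $t>0$.

Apply (12) three times, using $t(f_1*f_2)=(tf_1)*f_2+f_1*(tf_2)$. After multiplication by $e^{-t}$ we obtain
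$$v_2=\tilde R(A_2+2k_1*v_1),\qquad A_2:=G_2+k_2*v_0,$$
$$v_3=\tilde R(A_3+3k_1*v_2),\qquad A_3:=G_3+k_3*v_0+3k_2*v_1 .$$
Substituting the first identity into the second,
$$v_3=\tilde R\big(A_3+3k_1*\tilde RA_2\big)+6\tilde RZ,\qquad Z:=k_1*\tilde R(k_1*v_1). \tag{13}$$

*Step 2: the first term of (13).* We have $k_n=\int k_{n,\rho}\,m(d\rho)$, where $k_{n,\rho}(t)=e^{-t}t^n1_{(0,\rho)}(t)$. For $n=1,2,3$, the function $k_{n,\rho}$ has $L^1$ norm at most $C(1\wedge\rho)^{n+1}$ and total variation at most $C(1\wedge\rho)^n$. By Lemma 7, $\int(1\wedge\rho)^2m(d\rho)\le C$. Hence $k_1,k_2,k_3$ have $L^1$ norm at most $C$, and $k_2,k_3$ have total variation at most $C$.

Monotonicity and $\Phi(1)=1$ give $(1\wedge t)w(t)+(1\wedge t)^2\nu(t)\le C$. So $G_2$ and $G_3$ are bounded and $C$-Lipschitz on $\mathbb R$. It follows that $A_2$, $A_3$ and $A_3+3k_1*\tilde RA_2$ are bounded and $C$-Lipschitz. Lemma 9(i) therefore applies to the first term.

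*Step 3: the second term of (13).* For $j\ge2$ the kernel of $\Delta_j^*$ has mean zero. Hence
$$\|\Delta_j^*k_{1,\rho}\|_{L^1}\le C\min(\rho^2,2^{-j}\rho)=C2^{-j}\rho\,(1\wedge2^j\rho).$$
Integrating in $\rho$ and using Lemma 7,
$$\|\Delta_j^*k_1\|_{L^1}\le C2^{-j}\Phi(2^j).$$
For $j=0,1$ this bound follows from $\|k_1\|_{L^1}\le C$.

Now $\Delta_j(k_1*H)=(\Delta_j^*k_1)*\Delta_jH$. Using this twice and Lemma 8 once,
$$\|\Delta_jZ\|\le C4^{-j}\Phi(2^j).$$
So Lemma 9(ii) applies to $Z$, with $B\le C\sum_j2^{-j}$.

Thus $\partial_tv_3$ is continuous and bounded by $C$. Since $v=e^tt^{-3}v_3$, the proposition follows. ∎

### Proof of Theorem 2(a)

We have $|h|\le\|\phi\|w$. For $0<t<t'$, monotonicity gives
$$|h(t,x)-h(t',x)|\le\|\phi\|\int_0^\infty\big(\nu(t+r)-\nu(t'+r)\big)dr=\|\phi\|\int_t^{t'}\nu. \tag{14}$$
Apply Proposition 10 to $h/\|\phi\|$, for each $t_0$. ∎

### Proof of Theorem 2(b)

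Normalize $\Phi(1)=1$. Let $I\subset(0,T)$ be a compact interval, and let $\zeta(t)$ be smooth and supported in its interior. We claim that Lemma 9 applies to $G=\eta g$, where $\eta=e^{-t}\zeta$.

This is clear if $g$ is Lipschitz on $I$. Otherwise (T) and the monotonicity of $\omega_I$ give
$$\sum_j2^j\Phi(2^j)^{-1}\omega_I(2^{-j})<\infty,\qquad\omega_I(r)\le Cr\Phi(1/r)\quad(r\le\tfrac12).$$
By (4), for small $r$ the first differences of $g$ of step $r$ near $\operatorname{supp}\zeta$ are at most $Cr\Phi(1/r)\log(1/r)$. With differences taken in $t$,
$$\delta_r^2(\eta g)=\eta\,\delta_r^2g+g\,\delta_r^2\eta+\sum_\pm\big(\eta(t\pm r)-\eta(t)\big)\big(g(t\pm r)-g(t)\big).$$
So, for small $r$, the second order modulus $\omega_G(r)=\sup_{\rho\le r}\|\delta^2_\rho G\|$ satisfies
$$\omega_G(r)\le C\omega_I(r)+Cr^2\Phi(1/r)\log(1/r).$$
For $j\ge1$ the kernel of $\Delta_j$ is even and has mean zero. Since $\omega_G(\lambda r)\le(1+\lambda)^2\omega_G(r)$, we get $\|\Delta_jG\|\le C\omega_G(2^{-j})$. So condition (ii) of Lemma 9 holds, and the claim is proved. Hence $R(\zeta g)=e^t\tilde RG$ has a continuous time derivative.

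Given $0<a<b<T$, choose $I$ and $\zeta$ with $\zeta=1$ on $(a,b)$, and write
$$u=Rh+R(\zeta g)+R((1-\zeta)g).$$
Part (a) applies to the first term. By the restart property, on $(a,b)$ the third term is given by (2), shifted in time, with a bounded history and zero forcing. So part (a) applies to it too. Hence $\partial_tu$ is continuous.

Now assume (X$_{2-\alpha}$) as well. Then $u\in C^{1,2}$ by Theorem 1(c). Since $\Phi(\lambda)=o(\lambda)$ at infinity, (T) and (4) show that $g$ is continuous in $t$. So $F$ is continuous, as shown in Section 4. By (10) and Theorem 1(a), $u$ is the unique classical solution. ∎

### Proof of Theorem 2(c)

We may assume $\theta\le1/2$.

*Reduction to $g=0$.* Let $G$ be the extension of $g$, multiplied by a smooth compactly supported cutoff in time that equals $1$ on $[0,T]$. Put $y=RG$. By the claim in the proof of (b), $y$ and $\partial_ty$ are bounded on $(-\infty,T]\times\Omega$. Since $\mathbb P(S_s\le b)\le e^{b-s\Phi(1)}$, Lemma 5(b) gives
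$$\|P_ry(0)-y(0)\|\le C\int_0^\infty\min(2,Mr/s)\,e^{-s\Phi(1)}ds\le Cr^{1/2}.$$
By the restart property, $u-y$ is given by (2) with zero forcing and history $\phi-y$. This history satisfies (3). So we may assume $g=0$.

*The case $g=0$.* By (a), it suffices to consider small $t_0$. Put
$$a=\Phi(1/t_0)\ge1,\qquad\ell=a^{-1/3},\qquad f=P_\ell\phi(0),\qquad f_1=P_\ell'\phi(0).$$
Then $\|f_1\|\le C/\ell$ and $f=\mathbb EP_{E_t}f-\mathbb E\int_0^{E_t}P_sf_1\,ds$. Therefore, for $t>0$,
$$u-f=R(h_1+h_2+f_11_{t>0}),$$
where $h_1$ and $h_2$ are generated by the restrictions of the history $\phi-f$ to $[-\ell,0]$ and $(-\infty,-\ell)$.

By (3) and the computation in (14),
$$|h_1|\le C\ell^\theta w,\qquad|\partial_th_1|\le C\ell^\theta\nu,\qquad|h_2|+|\partial_th_2|\le C(w(\ell)+\nu(\ell))\le C\ell^{-2}.$$
Proposition 10 now gives
$$t_0\|\partial_tu(t_0)\|\le C(\ell^\theta+\ell^{-2}/a)\le Ca^{-\theta/3}\le Ct_0^{\beta\theta/3}.$$
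So $\gamma=1-\beta\theta/3$ works. ∎

## 6. Proof of Theorem 3

The examples are lacunary series. We first show that for every modulus $\omega$ there is a summable sequence $a_j\ge0$ with
$$\tfrac14\omega(r)\le\sum_{j\ge0}a_j\min(1,4^jr^2)\le2\omega(r)\qquad(0<r\le1). \tag{15}$$

Let $\varpi$ be the least concave majorant of $y\mapsto\omega(\sqrt y)$. Since $\omega(\sqrt y)/y$ is nonincreasing, $\omega(\sqrt y)\le\varpi(y)\le2\omega(\sqrt y)$. With right derivatives, put
$$a_0=\varpi'(1),\qquad a_j=4^{-j}\big(\varpi'(4^{-j})-\varpi'(4^{1-j})\big)\quad(j\ge1).$$
For $z\in(4^{-J-1},4^{-J})$, the sum $\sum_{j:\,4^jz<1}4^ja_j$ equals $\varpi'(4^{-J})$. It therefore lies between $\varpi'(4z)$ and $\varpi'(z)$. Integrating over $0<z<r^2$ gives (15).

By (15), any series $\sum a_j\cos(2^jt+\theta_j)$ has second differences of step $r$ at most $8\omega(r)$. Constant factors can be removed by linearity. By Theorem 1(a), it suffices in (a)–(c) to show that (2) is not a classical solution.

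**(a)** Assume $0\in\Omega$, and put $f(x)=\sum a_j\cos(2^jx_1)$. We have
$$\int_0^1\min(1,4^jr^2)\,r^{\alpha-3}dr\le C2^{j(2-\alpha)},$$
so (15) gives $\sum a_j2^{j(2-\alpha)}=\infty$.

In the two cases, $u(t)=\mathbb EP_{E_t}f$ and $u(t)=\mathbb E\int_0^{E_t}P_sf\,ds$ respectively. By Lemma 5(a), $u(t)$ differs by a function smooth in $\Omega$ from $Y(x)=\sum a_jc_j\cos(2^jx_1)$. Here, respectively,
$$c_j=\mathbb Ee^{-2^{j\alpha}E_t}\qquad\text{and}\qquad c_j=2^{-j\alpha}\big(1-\mathbb Ee^{-2^{j\alpha}E_t}\big).$$
Choose $t\in(0,T)$ with $w(t)>0$. A single jump larger than $t$ crosses the level $t$, so $\mathbb P(E_t\le s)\ge1-e^{-sw(t)}$. Hence $c_j\ge c2^{-j\alpha}$ in the first case. The same bound is immediate in the second. By Fatou's lemma,
$$\liminf_{r\to0}\frac{-\delta^2_{re_1}Y(0)}{r^2}\ge\sum_ja_jc_j4^j=\infty .$$
So $u(t)\notin C^2(\Omega)$.

For (b) and (c), (S2) provides $\mu>0$ and a nonzero $\psi_1$ with $P_s\psi_1=e^{-\mu s}\psi_1$. This function is bounded, it is smooth in $\Omega$ by Lemma 5(a), and $L\psi_1=-\mu\psi_1$ there. Fix $0<t_0<1\wedge T$.

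**(b)** We have
$$\int_0^1\frac{\min(1,4^jr^2)}{r^2\Phi(1/r)}\,dr\le\frac{2^j}{\Phi(2^j)}+\int_1^{2^j}\frac{d\xi}{\Phi(\xi)}\le\frac{C2^j}{\Phi(2^j)} .$$
Also $|\mu+\Phi(i2^j)|\le C\Phi(2^j)$. By (15), the numbers $b_j=a_j/|\mu+\Phi(i2^j)|$ satisfy $\sum2^jb_j=\infty$.

Put $G(t,x)=\psi_1(x)\sum a_j\cos(2^j(t-t_0)+\theta_j)$ on $\mathbb R\times\Omega$, and let $g$ be its restriction to $(0,T)$. The operator $R$ multiplies $\psi_1e^{i\xi t}$ by $(\mu+\Phi(i\xi))^{-1}$. So we can choose the phases $\theta_j$ to get
$$RG=\psi_1(x)y(t),\qquad y(t)=\sum_jb_j\sin(2^j(t-t_0)).$$

The convolution of $y$ with a centred Gaussian density of variance $\varepsilon$ has derivative $\sum2^jb_je^{-\varepsilon4^j/2}$ at $t_0$. This tends to infinity as $\varepsilon\to0$. So the bounded function $y$ is not differentiable at $t_0$.

By the restart property and Theorem 2(a), $RG-u$ is $C^1$ in $t\in(0,T)$. Hence $u(\cdot,x)$ is not differentiable at $t_0$ wherever $\psi_1(x)\ne0$.

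**(c)** Let
$$\gamma(r)=\sum_{j\ge1}j^{-2}\cos(2^jr),\qquad\nu=\nu_\beta+(2+\gamma)1_{[1,1+2\pi]},\qquad\phi(t,x)=\psi_1(x)\gamma(t-t_0).$$
Then $u=\psi_1(x)y(t)$ with $y$ bounded. Suppose that $u$ is a classical solution. Then $y$ is $C^1$ on $(0,T)$. Let $D_\beta$ be the operator with kernel $\nu_\beta$. For $0<t<1\wedge T$, the equation reads
$$D_\beta y+(\mu+4\pi)y=\int_1^{1+2\pi}\gamma(t-t_0-r)(2+\gamma(r))\,dr=\pi\sum_{j\ge1}j^{-4}\cos(2^j(t-t_0)).$$

The left side is Hölder continuous of order $1-\beta$ near $t_0$. Indeed, for small $r$, the quantity $y(t)-y(t-r)$ changes by at most $C\min(r,|t-t'|)$ when $t$ is replaced by $t'$. The remaining part of the integral is Lipschitz in $t$.

The right side drops by at least $2\pi j^{-4}$ between $t_0$ and $t_0+\pi2^{-j}$. This is a contradiction.

**(d)** Here $u(t,x)=\mathbb E^x[E_t\wedge\tau]\ge P_s1(x)\,\mathbb E[E_t\wedge s]$. Suppose that $u(t,x)\to0$ as $x\to z$. Then $P_s1(x)\to0$ for every $s>0$. By right continuity of the paths,
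$$\mathbb P^z(\tau>s)=\lim_{\varepsilon\downarrow0}\mathbb E^z[P_s1(X_\varepsilon);\tau>\varepsilon]=0 .$$
So $z$ is regular. ∎

## 7. Proof of Corollary 4

Assume the hypotheses of [20] listed in §1.2, but only with $k>-1+(d+4)/(2\alpha)$. Put $\kappa=k-d/(2\alpha)$. Then $\alpha\kappa>2-\alpha$.

Every $f\in\mathcal D_k$ can be written as
$$f=\frac1{\Gamma(k)}\int_0^\infty s^{k-1}P_sf_0\,ds,\qquad\|f_0\|_{L^2}=\|f\|_{\mathcal D_k}.$$
By (S1) and (S2), $\|P_sf_0\|\le Cs^{-d/(2\alpha)}e^{-cs}\|f_0\|_{L^2}$.

Choose $\eta$ with $2-\alpha<\eta<\min(2,\alpha\kappa)$, and $\theta$ with $0<\theta<\min(1,\kappa)$. Write $P_s=P_{s/2}P_{s/2}$ and apply Lemma 5. On compact subsets of $\Omega$, for small $y$,
$$|\delta_y^2f|\le C\|f\|_{\mathcal D_k}\int_0^\infty s^{\kappa-1}e^{-cs}\min\{1,|y|^2(1+s^{-2/\alpha})\}\,ds\le C\|f\|_{\mathcal D_k}|y|^\eta .$$
Similarly,
$$\|P_rf-f\|\le C\|f\|_{\mathcal D_k}\int_0^\infty s^{\kappa-1}e^{-cs}\min(1,r/s)\,ds\le C\|f\|_{\mathcal D_k}r^\theta .$$

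Since $F=g+f_\phi+w\phi(0)$, the first estimate gives (X$_{2-\alpha}$). The second, together with the boundedness of $\partial_t\phi$, gives (3). The forcing $g$ is Lipschitz in $t$, so it has the extension required in Theorem 2(c). Every boundary point is regular, by the cone condition.

Theorems 1(a), 2(b) and 2(c) now give all the conclusions of [20] for $t<T$. To include $t=T$, apply them on $(0,T+1)$ with $g(t)=g(T)+f_\phi(T)-f_\phi(t)$ for $t>T$. This extension is Lipschitz in $t$ by (14), and it preserves (X$_{2-\alpha}$). ∎
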